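\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{\textbf{Theorem}}
\newtheorem{lemma}{\textbf{Lemma}}
\newtheorem{corollary}{\textbf{Corollary}}
\newtheorem{definition}{\textbf{Definition}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Multiuser Successive Refinement with Any Number of Users and Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Gaussian source is broadcast to $K$ users with connections of different quality, and every user reconstructs it after every round of transmission. This multiuser successive refinement (MSR) problem was previously solved for two users, two rounds and noiseless links. For any number of users, an unlimited number of rounds and any degraded broadcast channel, we give a single-letter characterization of the exponential rates at which the users' distortions can decay. The converse holds for all joint source-channel codes, and the region is evaluated explicitly for noiseless links and for the Gaussian broadcast channel. Two sharp universal bounds follow. Progressive reconstruction costs at most a factor $e$ in rate, however many users and rounds there are, and no smaller constant suffices. Source-channel separation, which loses nothing in exponent when there is a single deadline, loses exactly a factor $e$ in the worst case. For noiseless links with arbitrary rates and distortions, the rate region is also determined to within $3/2$ bits in total when there are two users and any number of rounds, or two rounds and any number of users.
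\end{abstract}

\section{Introduction}
\label{sec:intro}

A broadcasting server usually knows neither how good a user's connection is nor how long the user will keep listening. For a Gaussian source and noiseless links, either uncertainty alone is harmless. The source is successively refinable \cite{Koshelev,EquitzCover}, so one embedded bitstream is optimal at every truncation point. The multiuser successive refinement (MSR) problem of Pradhan and Ramchandran \cite{PR} asks what happens when both uncertainties are present. There are $K$ links and $L$ rounds, and after round $l$ user $k$ reconstructs the source from everything sent so far on links $1,\dots,k$.

Tian, Chen and Diggavi \cite{TCD} found the Gaussian region for $K=L=2$. They showed that the distortion can exceed that of a single-round design by an unbounded ratio, even when the channels are fixed over time. They left open the case of more users or more rounds, where they expected a larger loss. The general case is a multiple description problem with $KL$ descriptions, in which the receivers' sets of descriptions overlap in a grid. It lies outside the families that have been solved \cite{Ozarow,WV,XCW} or approximated \cite{TMD,MTD}. They also noted that noiseless links presuppose source-channel separation, which need not be optimal on a broadcast channel.

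In this work we ask how fast the distortions can decrease on a fixed channel. The channel may be any degraded broadcast channel, with user 1 the weakest, and separation is not assumed. Suppose that each round has one channel use per source sample. We prove that the distortions $e^{-2\rho_kl}$, with $\rho_1\le\dots\le\rho_K$, are achievable for all users $k$ over arbitrarily many rounds $l$ if and only if some Markov chain $U_1-\dots-U_{K-1}-U_K=X$, with $U_0$ constant, satisfies
\begin{equation}
\label{eq:intro}
\sum_{k=i}^{K}\frac{I(U_k;Y_i|U_{k-1})}{\rho_k}\ \ge\ 1,\qquad i=1,\dots,K.
\end{equation}

This formula settles the question of the loss. On noiseless links, a single code gives every user, at every time, the distortion that an ideal code would give with a fraction $1/e$ of the bits that user has received. The best fraction that can be guaranteed is $3/4$ for two users, and it tends to $1/e$ as users are added. The same factor $e$ bounds the cost of progressive reconstruction on every degraded channel. It is also the exact worst-case cost of separation.

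The closest earlier work besides \cite{TCD} is the report of Li \cite{Li}. It introduced the problem of broadcasting one data sequence to receivers that decode it sequentially at different speeds. To our knowledge its results concern erasure channels. We claim no novelty for that model, for superimposing copies of a stream that run at different speeds, or for averaging over time scales. The erasure-channel formula (\ref{eq:bec}), which has the form of the priority encoding bound \cite{PET}, is included only as a benchmark. Accumulation of mutual information over time goes back at least to static broadcasting \cite{SF}.

Our converse uses noisy versions of the source as auxiliary variables. This device is due to Ozarow \cite{Ozarow} and was developed in \cite{RFZ,TMD,TDS}. We combine it with Gallager's identification of the auxiliaries for a degraded channel \cite{Gallager}, and let each user's noise level move with time. For a single deadline, separation is known to be within a bounded gap of optimal \cite{TDS}, so the loss found here is caused by the progressive requirement.

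The characterization (\ref{eq:intro}) concerns exponentially decaying distortions over an unlimited horizon. We do not determine the exact region for an arbitrary finite array of distortions. For such arrays we obtain a factor-$e$ approximation on fixed noiseless links, and an additive approximation when $\min(K,L)=2$.

Section \ref{sec:problem} defines the problem, and Section \ref{sec:ach} gives the coding scheme. Section \ref{sec:region} proves the converse, evaluates the region and determines the loss. Section \ref{sec:variation} treats arbitrary rates and distortions, and Section \ref{sec:conclusion} concludes.

\section{Problem Definition}
\label{sec:problem}

The source $S^n$ has independent $\mathcal N(0,1)$ components. Logarithms are natural, and $a^+=\max(a,0)$. The channel is memoryless, with input $X$ and outputs $Y_1,\dots,Y_K$, and $Y_{k-1}$ is a stochastically degraded version of $Y_k$. Either all alphabets are finite, or the channel is \emph{Gaussian}: $Y_k$ is $X$ plus Gaussian noise of variance $\sigma_k^2$, where $\sigma_1^2\ge\dots\ge\sigma_K^2>0$, and the power is limited to $P$. A round consists of $N=\kappa n$ channel uses, where $\kappa>0$ is a fixed rational number. We consider only those $n$ for which $N$ is an integer.

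\begin{definition}
An $(n,L)$ code consists of an encoder $\phi:\mathbb R^n\to\mathcal X^{NL}$ and decoders $\psi_{k,l}:\mathcal Y_k^{Nl}\to\mathbb R^n$ for $k\le K$ and $l\le L$. On the Gaussian channel, the energy sent in each round is at most $NP$. The distortions of the code are
\[
D_{k,l}=\tfrac1n\E\|S^n-\psi_{k,l}(Y_k^{Nl})\|^2 .
\]
\end{definition}

A user can simulate any weaker user. It therefore suffices to consider exponents in $\cP=\{\rho:0<\rho_1\le\dots\le\rho_K\}$. We put $\rho_0=0$.

\begin{definition}
\label{def:ach}
A vector $\rho\in\cP$ is achievable if for every $\epsilon>0$ there is an integer $l_0\ge1$ with the following property. For every $L$, there is an $(n,L)$ code, for some $n$, such that
\[
D_{k,l}\le e^{-2(\rho_k-\epsilon)l},\qquad 1\le k\le K,\quad l_0\le l\le L.
\]
The exponent region $\cE$ is the set of achievable vectors.
\end{definition}

The set $\cE$ is closed in $\cP$. The definition is weak, which makes the converse strong. The codes of Section \ref{sec:ach} approach $e^{-2\rho_kl}$ from the first round on.

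In the \emph{noiseless} problem of \cite{PR,TCD} we are given $0=c_0<c_1\le\dots\le c_K$. In each round, link $j$ carries a message of at most $n(c_j-c_{j-1})$ nats, and user $k$ receives links $1,\dots,k$. We write $\cE(c)$ for the exponent region of this problem.

A \emph{chain} is a joint distribution of the form $U_1-\dots-U_{K-1}-X-(Y_1,\dots,Y_K)$, with $\E X^2\le P$ in the Gaussian case. We always take $U_0$ constant and $U_K=X$. The capacity region of the channel is the closure of the set of rates satisfying $R_k\le I(U_k;Y_k|U_{k-1})$, $k=1,\dots,K$, for some chain \cite{Gallager,Bergmans,EGK}. Define the \emph{single-deadline region}
\[
\cO=\bigl\{\rho\in\cP:\ \bigl((\rho_k-\rho_{k-1})/\kappa\bigr)_{k=1}^K\text{ is in the capacity region}\bigr\}.
\]
These are the exponents obtained by sending the layers of an embedded source code with a broadcast code, when only the last round matters. For noiseless links, $\cO=\{\rho\in\cP:\rho_k\le c_k\text{ for all }k\}$.

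We use successive refinability \cite{EquitzCover} in the following form. Let $0<x_0<\dots<x_M$. There are source codes with messages $W_0,\dots,W_M$ of $nx_0,n(x_1-x_0),\dots,n(x_M-x_{M-1})$ nats such that, for each $m$, the messages $W_0,\dots,W_m$ give distortion $e^{-2x_m}+o(1)$ as $n\to\infty$.

\section{An Achievable Region}
\label{sec:ach}

For a chain, put $J_{ik}=\kappa I(X;Y_i|U_{k-1})$, so that $J_{i,K+1}=0$. For $\rho\in\cP$ define
\begin{equation}
\label{eq:Phi}
\Phi_i(\rho)=\kappa\sum_{k=i}^K\frac{I(U_k;Y_i|U_{k-1})}{\rho_k}
=\frac{J_{ii}}{\rho_i}-\sum_{k=i+1}^K\Bigl(\frac1{\rho_{k-1}}-\frac1{\rho_k}\Bigr)J_{ik}.
\end{equation}
The two expressions agree because $\kappa I(U_k;Y_i|U_{k-1})=J_{ik}-J_{i,k+1}$. Let $\cE^*$ be the set of $\rho\in\cP$ for which some chain has $\Phi_i(\rho)\ge1$ for all $i$.

In the scheme, every layer of a superposition code scans the \emph{whole} embedded bitstream, layer $k$ at speed $\rho_k$. A short piece of the stream, of length $\Delta$, thus occupies layer $k$ for a time $\Delta/\rho_k$. User $i$ stores its observations and decodes the piece once layer $i$ has passed over it. The faster layers passed over it earlier. At each of those passes the lower layers carried earlier pieces, which user $i$ has by now decoded. The user therefore holds $\Delta\Phi_i(\rho)$ nats of information about the piece.

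\begin{theorem}
\label{thm:ach}
Suppose that a chain has $\Phi_i(\rho)\ge1$ for all $i$, with $\E X^2<P$ in the Gaussian case. Then for every $L$, every $\delta>0$ and all large $n$, there is an $(n,L)$ code with $D_{k,l}\le e^{-2\rho_kl}+\delta$ for all $k\le K$ and $l\le L$.
\end{theorem}

\begin{IEEEproof}
Fix $0<\rho_1'<\dots<\rho_K'$ with $\rho_k'<\rho_k$, so that $\Phi_i(\rho')>1$. Fix $\theta>1$ with $\theta\rho'_{k-1}\le\rho_k'$ for $k\ge2$, and a small $t_0\in(0,1)$. Let
\[
x_0=\tfrac12\kappa t_0I(X;Y_1)>0,\qquad x_m=x_0\theta^m,\qquad \Delta_m=x_m-x_{m-1}.
\]
Choose $M$ with $x_M\ge\rho_K'L$, and encode the source into $W_0,\dots,W_M$ as in Section \ref{sec:problem}. In the first $\lfloor Nt_0\rfloor$ channel uses, send $W_0$ with a point-to-point code for user 1. Every user can decode it.

\emph{Schedule.} For $Nt_0<\tau\le NL$ let
\[
m_k(\tau)=\min\{m\ge0:\rho_k'(\tau/N-t_0)\le x_m\},\qquad T_{k,m}=\{\tau:m_k(\tau)=m\}.
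\]
Then $m_1(\tau)\le\dots\le m_K(\tau)\le M$. For $m\ge1$ the schedule has two properties.
\begin{enumerate}
\item[(a)] If $k\ge2$ and $\tau\in T_{k,m}$, then $m_{k-1}(\tau)\le m-1$. Indeed, $\rho'_{k-1}(\tau/N-t_0)\le x_m/\theta=x_{m-1}$. In particular, the sets $T_{1,m},\dots,T_{K,m}$ are disjoint.
\item[(b)] If $x_m\le\rho_i'(l-t_0)$ and $k\ge i$, then $T_{k,m}$ lies in the first $l$ rounds and has $N\Delta_m/\rho_k'+O(1)$ elements.
\end{enumerate}

\emph{Codebook.} For each $\tau$, each $k=1,\dots,K$ in turn, and each value of $(w_0,\dots,w_{m_k(\tau)})$, draw independently a symbol
\[
U_{k,\tau}(w_0,\dots,w_{m_k(\tau)})\sim P_{U_k|U_{k-1}}\bigl(\cdot\,|\,U_{k-1,\tau}(w_0,\dots,w_{m_{k-1}(\tau)})\bigr).
\]
For $k=1$ there is no conditioning. The encoder sends the symbol $U_{K,\tau}$ of the true messages. For any fixed messages, the true symbols and the channel outputs are i.i.d.\ over $\tau$ with the law of the chain. On the Gaussian channel, if these symbols exceed average power $P$ within a round, the encoder replaces them by zeros. This event has vanishing probability, and we count it as an error.

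\emph{Decoding.} After round $l$, user $i$ decodes in order all $W_m$ with $x_m\le\rho_i'(l-t_0)$. Assume that $W_0,\dots,W_{m-1}$ are known. By (a), the user then knows the true $U_{k-1,\tau}$ for all $\tau\in T_{k,m}$. Let $\imath_k$ be the information density of $U_k$ and $Y_i$ given $U_{k-1}$. For each candidate $w$ the user computes
\[
\Gamma(w)=\sum_{k=i}^K\ \sum_{\tau\in T_{k,m}}\imath_k\bigl(U_{k,\tau}(W_0,\dots,W_{m-1},w);Y_{i,\tau}\,\big|\,U_{k-1,\tau}\bigr).
\]
It looks for a unique $w$ with $\Gamma(w)>n\beta$, where $\Delta_m<\beta<\Delta_m\Phi_i(\rho')$.

By (b) and the law of large numbers, $\Gamma(W_m)/n\to\Delta_m\Phi_i(\rho')$ in probability. For $w\ne W_m$, the candidate symbols are conditionally independent of the outputs given the true $U_{k-1,\tau}$. Hence $\E e^{\Gamma(w)}\le1$, and some wrong candidate passes the test with probability at most $e^{n(\Delta_m-\beta)}\to0$. The number of decoding steps does not depend on $n$, so there are deterministic codebooks whose total error probability tends to zero.

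\emph{Distortion.} Each user projects its reconstruction onto the ball of radius $2\sqrt n$. This does not increase the error when $\|S^n\|\le2\sqrt n$, and the squared error never exceeds $(\|S^n\|+2\sqrt n)^2$. By the Cauchy--Schwarz inequality, events of vanishing probability add $o(1)$ to the distortion. For small $t_0$, the last message decoded by user $i$ after round $l$ has $x_m\ge\rho_i'(l-t_0)/\theta$. Thus
\[
D_{i,l}\le\exp\{-2\rho_i'(l-t_0)/\theta\}+o(1).
\]
Taking $\rho'$ close to $\rho$, $\theta$ close to $1$ and $t_0$ close to $0$ proves the theorem.
\end{IEEEproof}

\section{The Exponent Region}
\label{sec:region}

We first show that the scheme is optimal. We then evaluate the region and compare it with $\cO$.

\subsection{The region for a general degraded channel}

\begin{theorem}
\label{thm:main}
For every degraded broadcast channel with finite alphabets and any number of users, $\cE=\cE^*$. It suffices to use chains with $|\mathcal U_k|\le(|\mathcal X|+K^2)^k$.
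\end{theorem}

Theorems \ref{thm:ach} and \ref{thm:main} give a dichotomy. For $\rho\in\cE^*$, the distortions $e^{-2\rho_kl}$ themselves can be approached over any horizon. For $\rho\notin\cE^*$, they cannot be attained over all horizons even up to a fixed subexponential factor.

The converse needs a substitute for ``the first $x$ nats of the source.'' Let $(B_\gamma)_{\gamma\ge0}$ be a standard Brownian motion in $\mathbb R^n$, independent of the source and the channel. For $x\ge0$ define the path
\[
Z_x=(\gamma S^n+B_\gamma)_{0\le\gamma\le e^{2x}-1}.
\]
Then $Z_0$ is constant, and $Z_x$ is a function of $Z_{x'}$ whenever $x\le x'$.

\begin{lemma}
\label{lem:Z}
Let $(S^n,Y)$ be independent of $B$, and suppose that $S^n$ can be estimated from $Y$ with distortion at most $D$. Then for $0\le x\le x'$,
\begin{gather}
\tfrac1nI(S^n;Z_x|Y)\le\tfrac12\log(1+De^{2x}),\label{eq:Z1}\\
x'-x-\tfrac12\log(1+De^{2x'})\le\tfrac1nI(Z_{x'};Y|Z_x)\le x'-x.\label{eq:Z2}
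\end{gather}
\end{lemma}

\begin{IEEEproof}
Put $\gamma=e^{2x}-1$. The path $Z_x$ is equivalent to its endpoint $\gamma S^n+B_\gamma$ together with a Brownian bridge that is independent of $(S^n,Y,B_\gamma)$. Hence $I(S^n;Z_x)=\frac n2\log(1+\gamma)=nx$, and
\[
I(S^n;Z_x|Y)=h(\gamma S^n+B_\gamma|Y)-h(B_\gamma)\le\tfrac n2\log(1+\gamma D).
\]
This gives (\ref{eq:Z1}). Since $Y-S^n-Z_{x'}$ is a Markov chain,
\[
I(Z_{x'};Y|Z_x)=n(x'-x)-I(S^n;Z_{x'}|Z_x,Y).
\]
The last term lies between $0$ and $I(S^n;Z_{x'}|Y)$, which gives (\ref{eq:Z2}).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]

\noindent\textbf{Converse:} Steps 1--3 apply to the Gaussian channel as well. The distortions depend only on the marginal channels, so we may take the channel to be physically degraded. We may also replace $Y_k$ by $(Y_1,\dots,Y_k)$, which changes none of the quantities in (\ref{eq:Phi}). Thus $Y_i$ is a function of $Y_k$ for $i\le k$.

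Let $\tilde\rho\in\cE$ and $0<\epsilon<\tilde\rho_1/2$, and put $\rho_k=\tilde\rho_k-2\epsilon$. There is an $l_0$ such that, for every $L>l_0$, some code has
\[
D_{k,l}\le e^{-2(\rho_k+\epsilon)l},\qquad l_0\le l\le L.
\]
For real $s\in(0,L]$ and $x\ge0$ define
\[
F_i(s,x)=\frac1n\sum_{\tau\text{ in round }\lceil s\rceil}I(X_\tau;Y_{i,\tau}\,|\,Y_i^{\tau-1},Z_x).
\]
Given $X_\tau$, the outputs at time $\tau$ are independent of all past outputs and of the paths $Z_x$. Conditioning on more of these variables can therefore only decrease a term of the sum. In particular, $F_i(s,x)$ is nonincreasing in $x$. Also $0\le F_i\le\kappa C$, where $C$ is the capacity of user $K$. For $s\in(l,l+1]$ the chain rule gives
\begin{equation}
\label{eq:diff}
F_i(s,0)-F_i(s,x)=\tfrac1nI\bigl(Z_x;Y_i^{N(l+1)}\,\big|\,Y_i^{Nl}\bigr).
\end{equation}

\emph{Step 1: an inequality for each deadline.} Let $t\in[l_0,L]$ be real. Sum (\ref{eq:diff}) over the first $\lfloor t\rfloor$ rounds and apply (\ref{eq:Z2}). Since (\ref{eq:diff}) is nonnegative,
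\begin{equation}
\label{eq:need}
\int_0^t[F_i(s,0)-F_i(s,\rho_it)]\,ds\ge\tfrac1nI\bigl(Z_{\rho_it};Y_i^{N\lfloor t\rfloor}\bigr)\ge\rho_it-\tfrac12\log(1+e^{2\rho_i}).
\end{equation}
On the other hand, at time $s$ user $i$ has almost nothing left to learn about $Z_{\rho_is}$. For $s\in(l,l+1]$ with $l\ge l_0$, equations (\ref{eq:diff}) and (\ref{eq:Z1}) give
\begin{equation}
\label{eq:waste}
F_i(s,0)-F_i(s,\rho_is)\le\tfrac1nI\bigl(Z_{\rho_is};S^n\,\big|\,Y_i^{Nl}\bigr)\le\tfrac12e^{2\rho_i-2\epsilon l}.
\end{equation}
The right side is summable in $l$. The interval $(0,l_0]$ contributes at most $l_0\kappa C$ to (\ref{eq:need}). Subtracting (\ref{eq:waste}) from (\ref{eq:need}), we obtain
\begin{equation}
\label{eq:deadline}
\int_{l_0}^t[F_i(s,\rho_is)-F_i(s,\rho_it)]\,ds\ge\rho_it-A,\qquad l_0\le t\le L,
\end{equation}
where the constant $A$ does not depend on $i$, $t$, $L$ or the code.

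\emph{Step 2: averaging over deadlines.} Divide (\ref{eq:deadline}) by $\rho_it^2$ and integrate over $t\in[l_0,L]$. Exchange the integrals and substitute $u=\rho_it/s$, so that $dt/(\rho_it^2)=du/(su^2)$. The integrand is nonnegative, so the range of $u$ may be extended to infinity. This gives
\begin{equation}
\label{eq:avg}
\log\frac L{l_0}-\frac A{\rho_il_0}\le\int_{l_0}^L\frac{ds}s\int_{\rho_i}^\infty[F_i(s,\rho_is)-F_i(s,us)]\frac{du}{u^2}.
\end{equation}
For $u\in(\rho_{k-1},\rho_k]$ we have $F_i(s,us)\ge F_i(s,\rho_ks)$. For $u>\rho_K$ we use $F_i\ge0$. The inner integral is therefore at most
\begin{equation}
\label{eq:inner}
\frac{F_i(s,\rho_is)}{\rho_i}-\sum_{k=i+1}^K\Bigl(\frac1{\rho_{k-1}}-\frac1{\rho_k}\Bigr)F_i(s,\rho_ks).
\end{equation}

\emph{Step 3: one chain for all users.} Draw $s$ from $(l_0,L]$ with density $1/(s\log(L/l_0))$. Then draw $\tau$ uniformly from round $\lceil s\rceil$. Both draws are independent of everything else. Set
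\[
X=X_\tau,\qquad Y_i=Y_{i,\tau},\qquad U_{k-1}=(s,\tau,Y_k^{\tau-1},Z_{\rho_ks}),\quad k=2,\dots,K.
\]
Each of $U_1,\dots,U_{K-2}$ is a function of the next, and the channel is memoryless. So this is a chain, and it meets the power constraint. With expectations taken over $s$,
\[
\E F_i(s,\rho_is)\le J_{ii},\qquad\qquad \E F_i(s,\rho_ks)\ge J_{ik}\quad(k>i).
\]
The first relation is an equality for $i\ge2$, and for $i=1$ it follows by dropping the conditioning. The second holds because $Y_i^{\tau-1}$ is a function of $Y_k^{\tau-1}$. These directions match the signs in (\ref{eq:inner}). From (\ref{eq:Phi}), (\ref{eq:avg}) and (\ref{eq:inner}) we conclude that
\begin{equation}
\label{eq:finite}
\Phi_i(\rho)\ge1-\frac{A}{\rho_1l_0\log(L/l_0)},\qquad i=1,\dots,K.
\end{equation}

\emph{Step 4: passing to the limit.} The numbers $J_{ik}$ are determined by the law of $X$ and the entropies $H(Y_i|U_k)$, $1\le k<K$. These are fewer than $|\mathcal X|+K^2$ real parameters. In any chain we may let $U_k$ include $U_{k-1}$ for $k<K$. By Carath\'eodory's theorem, $U_1$ can be restricted to $|\mathcal X|+K^2$ values without changing the parameters. Do the same for $U_2$ conditionally on each value of $U_1$, and continue in this way. This proves the cardinality bound. Such chains form a compact set, on which $\Phi_i$ is continuous. Letting $L\to\infty$ in (\ref{eq:finite}), and then $\epsilon\to0$, gives $\tilde\rho\in\cE^*$.

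\smallskip
\noindent\textbf{Forward:} Theorem \ref{thm:ach} gives $\cE^*\subseteq\cE$.
\end{IEEEproof}

\subsection{Noiseless links, the Gaussian channel and the erasure channel}

For three channels the auxiliary variables can be eliminated. To each we attach a budget $P$ and functions $C_i$ on $[0,P]$:
\[
\begin{array}{lll}
\text{noiseless links:}&P=c_K,&C_i(p)=(p-c_K+c_i)^+;\\[2pt]
\text{Gaussian channel:}&P=\text{the power},&C_i(p)=\frac\kappa2\log(1+p/\sigma_i^2);\\[2pt]
\text{binary erasure channel:}&P=1,&C_i(p)=b_ip.
\end{array}
\]
In the last line, $b_i>0$ is $\kappa$ times the capacity of user $i$.

\begin{theorem}
\label{thm:explicit}
In each of these cases, $\rho\in\cP$ is achievable if and only if there are $P\ge p_1\ge\dots\ge p_K\ge p_{K+1}=0$ such that
\begin{equation}
\label{eq:explicit}
\sum_{k=i}^K\frac{C_i(p_k)-C_i(p_{k+1})}{\rho_k}\ge1,\qquad i=1,\dots,K.
\end{equation}
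\end{theorem}

\begin{IEEEproof}
For noiseless links, suppose first that $c_i=\kappa\nu_i\log2$ with integers $\nu_i$. The links then form a degraded channel in which $X$ consists of $\nu_K$ bits and $Y_i$ is the first $\nu_i$ of them.

\smallskip
\noindent\textbf{Converse:} Take a chain satisfying (\ref{eq:finite}), with $L$ so large that the right side is positive. Then $J_{kk}>0$, and there is a unique $p_k\in(0,P]$ with $C_k(p_k)=J_{kk}$. We claim that
\begin{equation}
\label{eq:extremal}
J_{ik}\ge C_i(p_k),\qquad i<k.
\end{equation}
For the links, this follows from $\kappa H(Y_k|U_{k-1})\le\kappa H(Y_i|U_{k-1})+c_k-c_i$. For the erasure channel it holds with equality, since $J_{ik}=b_iH(X|U_{k-1})/\log2$. For the Gaussian channel, with its original scalar outputs, the conditional entropy power inequality gives, as in \cite{Bergmans},
\[
e^{2h(Y_i|U_{k-1})}\ge e^{2h(Y_k|U_{k-1})}+2\pi e(\sigma_i^2-\sigma_k^2)=2\pi e(p_k+\sigma_i^2).
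\]
This proves the claim.

Next, $C_k(p_k)=J_{kk}\ge J_{k,k+1}\ge C_k(p_{k+1})$. Since $C_k$ is strictly increasing where it is positive, $p_k\ge p_{k+1}$. Inserting (\ref{eq:extremal}) in the second expression in (\ref{eq:Phi}) shows that the left side of (\ref{eq:explicit}) is at least $\Phi_i(\rho)$. The vectors $(p_k)$ range over a compact set, so we may pass to the limit as in Step 4.

\smallskip
\noindent\textbf{Forward:} We may take $p_1=P$. It suffices to find a chain with $J_{ik}=C_i(p_k)$. Let $\xi$ be uniform on $[0,1)$ and independent of $X$, and let $2\le k\le K$.
\begin{itemize}
\item For the links, $X$ is uniform, and $U_{k-1}$ consists of $\xi$ and the first $\lfloor\xi+(c_K-p_k)/(\kappa\log2)\rfloor$ bits of $X$.
\item For the erasure channel, $X$ is uniform, and $U_{k-1}$ consists of $\xi$ and, if $\xi>p_k$, of $X$.
\item For the Gaussian channel, the increments $U_j-U_{j-1}$, $1\le j\le K$, are independent $\mathcal N(0,p_j-p_{j+1})$, with $U_0=0$.
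\end{itemize}
Now apply Theorem \ref{thm:ach}. In the Gaussian case, first scale the powers and $\rho$ down slightly, and use the fact that $\cE$ is closed.

Finally, for arbitrary real link rates, take $\kappa=1/q$ and round each $c_j-c_{j-1}$ to a multiple of $\kappa\log2$. Round up for the converse, repeating the code $q$ times so that $N$ is an integer. Round down for the forward part. The left side of (\ref{eq:explicit}) is continuous in $(c,p,\rho)$, so letting $q\to\infty$ completes the proof.
\end{IEEEproof}

The condition can be tested without a search. Written as in the second expression in (\ref{eq:Phi}), the $i$th inequality reads
\[
C_i(p_i)\ge\rho_i+\rho_i\sum_{k>i}\Bigl(\frac1{\rho_{k-1}}-\frac1{\rho_k}\Bigr)C_i(p_k).
\]
The right side is nondecreasing in each $p_k$. So one chooses $p_K,p_{K-1},\dots,p_1$ in turn, each as small as this inequality and $p_i\ge p_{i+1}$ allow. On the Gaussian channel, the resulting $p_1$ is the minimum power at which $\rho$ is achievable.

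For noiseless links, put $a_k=c_K-p_k$ and let $|\cdot|$ denote length. Then $\rho\in\cE(c)$ if and only if there are $0\le a_1\le\dots\le a_{K+1}=c_K$ with
\begin{equation}
\label{eq:links}
\sum_{k=i}^K\frac{\bigl|[a_k,a_{k+1}]\cap[0,c_i]\bigr|}{\rho_k}\ge1,\qquad i=1,\dots,K.
\end{equation}

For the erasure channel, put $z_i=\sum_{k\ge i}(p_k-p_{k+1})/\rho_k$. The conditions become $z_i\ge1/b_i$, and $p_1=\sum_k(\rho_k-\rho_{k-1})z_k$. Hence $\rho$ is achievable if and only if
\begin{equation}
\label{eq:bec}
\sum_{k=1}^K\frac{\rho_k-\rho_{k-1}}{b_k}\le1.
\end{equation}
The capacity region of this channel is its time-sharing region, so here $\cE=\cO$.

\subsection{The cost of progressive reconstruction and of separation}

A separation scheme uses a broadcast code to create fixed noiseless links, and runs an MSR code over them. The exponents it can achieve form the set
\[
\cE_{\rm sep}=\bigcup_{c\in\cO}\cE(c).
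\]

\begin{theorem}
\label{thm:e}
For every channel of Section \ref{sec:problem} and every $K$,
\begin{equation}
\label{eq:sandwich}
e^{-1}\cO\ \subseteq\ \cE_{\rm sep}\ \subseteq\ \cE\ \subseteq\ \cO.
\end{equation}
Moreover, let $\eta_K=\dfrac1e\cdot\dfrac{\sqrt{2K}+1}{\sqrt{2K}-1}$.
\begin{enumerate}
\item[(i)] There are noiseless links with $K$ users and a vector $\rho\in\cO$ such that $\gamma\rho\in\cE$ implies $\gamma\le\eta_K$.
\item[(ii)] There are an erasure channel with $K$ users and a vector $\rho\in\cE$ such that $\gamma\rho\in\cE_{\rm sep}$ implies $\gamma\le\eta_K$.
\end{enumerate}
\end{theorem}

Since $\eta_K\to1/e$, the worst-case cost of progressive reconstruction and the worst-case cost of separation are both exactly $e$.

\begin{IEEEproof}
\emph{First inclusion.} Given $c$, take $a_k=\rho_k=c_k/e$ for $k\le K$. On $[a_k,a_{k+1}]$ we have $1/\rho_k\ge1/y$. The left side of (\ref{eq:links}) is thus at least $\int_{c_i/e}^{c_i}dy/y=1$. Hence $c/e\in\cE(c)$.

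\emph{Second inclusion.} Condition (\ref{eq:links}) is unchanged when $a$, $c$ and $\rho$ are scaled together. Scale them down slightly. A random superposition code then delivers the link messages of each round with vanishing error probability, whatever their distribution. Errors add $o(1)$ to the distortions, as in the proof of Theorem \ref{thm:ach}. The inclusion follows because $\cE$ is closed.

\emph{Third inclusion.} For noiseless links this is the converse of the source coding theorem. In general it is a single-deadline argument in the style of \cite{TDS}. Use the conventions of the proof of Theorem \ref{thm:main}. Let $x_0=0$ and $x_k=(\rho_k-\epsilon)L$, let $Y_0$ be constant, and take a code with $D_{k,L}\le e^{-2x_k}$. By (\ref{eq:Z2}) and the chain rule,
\[
n\bigl(x_k-x_{k-1}-\tfrac12\log2\bigr)\le I(Z_{x_k};Y_k^{NL}|Z_{x_{k-1}})
\le\sum_{\tau=1}^{NL}I\bigl(Z_{x_k},Y_k^{\tau-1};Y_{k,\tau}\,\big|\,Z_{x_{k-1}},Y_{k-1}^{\tau-1}\bigr).
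\]
Take $\tau$ uniform and $U_k=(\tau,Z_{x_k},Y_k^{\tau-1})$ for $1\le k<K$. Then $\rho_k-\rho_{k-1}\le\kappa I(U_k;Y_k|U_{k-1})+\epsilon+1/L$. The capacity region is closed, so $\rho\in\cO$.

\emph{Sharpness.} Let $h=\sqrt{2/K}$, $\theta=1+h$ and $v=(\theta,\theta^2,\dots,\theta^K)$. Define $\Lambda(c)=\sum_j(c_j-c_{j-1})\theta^{-j}$. We show that
\begin{equation}
\label{eq:price}
\gamma v\in\cE(c)\quad\Longrightarrow\quad\gamma\le\eta_K\,\Lambda(c)/\Lambda(v).
\end{equation}
Sum (\ref{eq:links}) over $i$, and write the result as an integral over $y\in[a_1,c_K]$. Consider a point $y\in(c_{j-1},c_j]\cap(a_k,a_{k+1})$. It is counted for the users $i$ with $j\le i\le k$. If there are $m=k-j+1\ge1$ such users, the integrand at $y$ is
\[
\frac m{\gamma\theta^k}=\frac{\theta^{1-j}}\gamma\,m\theta^{-m}\le\frac{\theta^{1-j}}{\gamma e\log\theta}.
\]
Hence $K\le\theta\Lambda(c)/(\gamma e\log\theta)$. Now $\theta\Lambda(v)=Kh+1=K(h+h^2/2)$ and $\log\theta\ge h-h^2/2>0$. Therefore
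\[
\gamma\le\frac{1+h/2}{e(1-h/2)}\cdot\frac{\Lambda(c)}{\Lambda(v)},
\]
which is (\ref{eq:price}).

For (i), take $c=\rho=v$. For (ii), take $b_k=b\theta^k$, with $b>0$ so small that $b_K\le\kappa\log2$. By (\ref{eq:bec}), $\cE=\cO=\{\rho\in\cP:\Lambda(\rho)\le b\}$. The vector $\rho=bv/\Lambda(v)$ lies in this set. If $\gamma\rho\in\cE(c)$ for some $c$ with $\Lambda(c)\le b$, then (\ref{eq:price}) gives $\gamma\le\eta_K$.
\end{IEEEproof}

For the fixed noiseless channels considered in \cite{TCD}, the theorem takes the following form.

\begin{corollary}
\label{cor:e}
Suppose that user $k$ receives $c_k$ nats per source sample per unit time, and that the rounds end at arbitrary times $t_1<\dots<t_L$. Then the distortions
\[
D_{k,l}=\exp(-2c_kt_l/e)
\]
can be approached simultaneously. No constant larger than $1/e$ has this property for all $K$ and $L$.
\end{corollary}

\begin{IEEEproof}
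Divide each round into short rounds of length $1/q$, discarding the remainder. Apply Theorem \ref{thm:ach}, as in the forward part of Theorem \ref{thm:explicit}, to the link rates $c/q$ and the exponents $c/(eq)$. Then let $q\to\infty$. The last assertion follows from Theorem \ref{thm:e}(i).
\end{IEEEproof}

No code has $D_{k,l}<\exp(-2c_kt_l)$. The corollary thus locates the whole fixed-channel region within a factor $e$ in rate, for all $K$ and $L$.

For two users the exact loss has a simple form. Let $c_2=(1+\alpha)c_1$ and $\rho=\gamma c$. The best choice in (\ref{eq:links}) is $a_1=0$ and $a_2=(1-\gamma)c_2$. The condition for user 1 then becomes
\[
\gamma\le1-\frac\alpha{(1+\alpha)^2}.
\]
The right side is smallest when the good user has twice the rate of the bad user, and there it equals $3/4$.

\section{A Variation: Arbitrary Rates and Distortions}
\label{sec:variation}

We now return to noiseless links with two users, and let the rates vary from round to round. In round $l$, a message $A_l$ of rate $R_{1,l}$ goes to both users, and a message $A_l'$ of rate $R_{2,l}$ goes to user 2 only. The target distortions are $e^{-2u_l}$ for user 1 and $e^{-2v_l}$ for user 2. Without loss of generality, $0\le u_l\le v_l$ and both sequences are nondecreasing.

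The MSR problem with arbitrary rates is unchanged when users and rounds are exchanged. The next theorem therefore also covers two rounds and any number of users.

\begin{theorem}
\label{thm:two}
Consider the following condition: there is a nondecreasing 1-Lipschitz function $f$ on $[0,\infty)$, with $f(0)=0$, such that for $l=1,\dots,L$,
\begin{align}
\delta_1+\sum_{j\le l}R_{1,j}&\ge v_l-f(v_l)+f(u_l),\label{eq:two1}\\
\delta_2+\sum_{j\le l}R_{2,j}&\ge f(v_l).\label{eq:two2}
\end{align}
If it holds with $\delta_1=\delta_2=0$, then the target distortions can be approached. If some code meets the target distortions, then it holds with $\delta_1=\log2$ and $\delta_2=\frac12\log2$.
\end{theorem}

Only the values of $f$ at the points $u_l$ and $v_l$ matter, so the condition is a linear program. The gap is one bit in $R_{1,1}$ and half a bit in $R_{2,1}$, and it does not grow with $L$.

\begin{IEEEproof}

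\noindent\textbf{Converse:} Let $\delta=\frac12\log2$ and $G_j=(A_j,A_j')$. Define
\[
H_j(x)=\tfrac1nH(G_j|G^{j-1},Z_x),\qquad
f(x)=\sum_{j=1}^L\bigl[\min(R_{2,j},H_j(0))-\min(R_{2,j},H_j(x))\bigr].
\]
Each $H_j$ is nonincreasing. For $x\le x'$, the $j$th term of $f$ increases by an amount between $0$ and $H_j(x)-H_j(x')$. Moreover,
\begin{equation}
\label{eq:mass}
\sum_{j\le l}[H_j(x)-H_j(x')]=\tfrac1nI(Z_{x'};G^l|Z_x).
\end{equation}
By (\ref{eq:Z2}), this is at most $x'-x$, so $f$ is nondecreasing and 1-Lipschitz. It is at least $x'-x-\delta$ when $x'\le v_l$.

Apply these two bounds with $x=0$ and $x'=v_l$, the upper bound to all $L$ rounds and the lower bound to the first $l$. The terms $j>l$ then contribute at most $\delta$ to $f(v_l)$. Each term $j\le l$ contributes at most $R_{2,j}$. This proves (\ref{eq:two2}).

Put $r_j=(H_j(u_l)-R_{2,j})^+$, so that $\min(R_{2,j},H_j(u_l))=H_j(u_l)-r_j$. Keeping only the terms $j\le l$ and using (\ref{eq:mass}), we get
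\begin{equation}
\label{eq:t1}
f(v_l)-f(u_l)\ge\sum_{j\le l}[H_j(u_l)-r_j-H_j(v_l)]\ge v_l-u_l-\delta-\sum_{j\le l}r_j.
\end{equation}
Since $nH_j(u_l)\le H(A_j|A^{j-1},Z_{u_l})+nR_{2,j}$, we have $H(A_j|A^{j-1},Z_{u_l})\ge nr_j$. Applying (\ref{eq:Z2}) to user 1 now gives
\begin{equation}
\label{eq:t2}
u_l-\delta\le\tfrac1nI(Z_{u_l};A^l)\le\sum_{j\le l}(R_{1,j}-r_j).
\end{equation}
Eliminating $\sum_{j\le l}r_j$ between (\ref{eq:t1}) and (\ref{eq:t2}) proves (\ref{eq:two1}).

\smallskip
\noindent\textbf{Forward:} Use an embedded source code whose stages end at the points $u_l$ and $v_l$. Split the message of each stage $(x,x']$ into a \emph{repeated} part of rate $f(x')-f(x)$ and a \emph{shared} part containing the rest. Impose the following deadlines.
\begin{itemize}
\item The shared parts up to $v_l$ are due on link 1 by round $l$.
\item The repeated parts up to $u_l$ are due on link 1 by round $l$.
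\item The repeated parts up to $v_l$ are due on link 2 by round $l$.
\end{itemize}
The total amounts due by round $l$ are the right sides of (\ref{eq:two1}) and (\ref{eq:two2}). Sending data on each link in order of deadline therefore meets all the deadlines. After round $l$, user 1 has every stage up to $u_l$ and user 2 has every stage up to $v_l$.
\end{IEEEproof}

\section{Conclusion}
\label{sec:conclusion}

We characterized the exponential distortion profiles that a progressive broadcast can sustain, for any number of users on any degraded channel. The optimal code lets each superposition layer scan one embedded bitstream at its own speed. The loss discovered in \cite{TCD} does grow with the number of users, as was expected there. Measured in rate, however, it never exceeds a factor $e$, and this bound is tight. Separation has the same worst-case loss.

Two questions remain. Step 3 of the converse uses degradedness to obtain one chain for all users, and we do not know the exponent region for non-degraded channels. We also do not know whether an additive approximation like Theorem \ref{thm:two} holds when both $K$ and $L$ exceed two.

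\end{document}
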